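# A short proof of the critical threshold for the 4D restricted Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tadmor and Wei determined the initial spectra for which the four-dimensional restricted Euler dynamics stays bounded. We give a half-page proof that uses no conserved spectral quantities and no phase-plane analysis. The eigenvalues are logarithmic derivatives of solutions of a single linear equation $y''=fy$, and the product of these solutions is $1$. Comparing the sizes of the factors gives the theorem. The argument works unchanged in every dimension and shows that every unbounded solution blows up in finite time.

## 1. The theorem and its history

Along a particle path, the restricted Euler model for a real trace-free $n\times n$ velocity gradient is $M'+M^2=\frac1n(\operatorname{tr}M^2)I$. The eigenvalues $\Lambda=(\lambda_1,\dots,\lambda_n)$ of $M$ evolve by

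$$
\lambda_j'+\lambda_j^2=f:=\frac1n\sum_{i=1}^n\lambda_i^2,\qquad \lambda_j(0)=\alpha_j. \tag{1}
$$

As in [LTW], the datum $\alpha=(\alpha_1,\dots,\alpha_n)$ is the spectrum of a real trace-free matrix. Thus its entries sum to zero, and the nonreal ones come in conjugate pairs. Let $[0,T)$ be the maximal forward interval of existence of (1). By the continuation theorem for ordinary differential equations, a bounded solution has $T=\infty$.

**Theorem 1** (Liu–Tadmor–Wei [LTW, Theorem 1.2]). *Let $n=4$. The solution of (1) exists and is bounded for all $t\ge0$ if and only if, up to a permutation, $\alpha$ has one of the following forms, with $a,b,c$ real:*

- (i) $(a+ib,\ a-ib,\ -a+ic,\ -a-ic)$ *with* $bc\neq0$;
- (ii) $(a+ib,\ a-ib,\ -a,\ -a)$ *with* $b\ne0$;
- (iii) $(a+b,\ a-b,\ -a,\ -a)$ *with* $|b|\le 2a$.

### Previous work

For $n=3$, blow-up goes back to Vieillefosse [V], and Cantwell [Ca] solved the system exactly. Liu and Tadmor [LT] studied (1) for general $n$, found first integrals, and identified the bounded solutions for $n=3$.

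The paper [LTW] gives two arguments for $n=4$.

- The first (§2) takes two first integrals from [LT], changes variables, and examines five configurations separately. The last of these relies on the assertion, not proved in detail there, that a bounded orbit must converge to an equilibrium.
- The second (§§3, 5, 6) derives a closed system for the traces of powers of $M$ and studies its separatrices. It returns to eigenvalues by factoring discriminants. Finite-time blow-up of the remaining solutions is stated in §5 without proof.

Wei [W] later identified the subcritical and supercritical data in all dimensions.

### What is new

The contribution of this note is the proof in Section 2. It organizes the problem around one integer:

$$
k=\text{the multiplicity of the least real entry of }\alpha,\qquad k=0\text{ if no entry is real.}
$$

**Theorem 2.** *Let $n\ge2$. If $k=0$ or $k\ge n/2$, the solution of (1) is global and bounded. If $0<k<n/2$, it blows up in finite time.*

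The case $k=0$ follows from the equivalence of norms on $\mathbb R^2$. All other data are covered by one two-sided estimate, which proves necessity and sufficiency together. No result of [LT], [LTW] or [W] is used.

Sections 3 and 4 are not needed for Theorem 1. They derive sharp rates and the trace formulation [LTW, Theorem 1.3], whose statement needs two corrections.

I claim no priority for the classification in general dimension, which is the subject of [W]. I have seen only the abstract and opening of that 14-page paper, so my detailed comparison of methods is with [LTW].

The substitution $\lambda=y'/y$ is classical. Liu and Shin [LS] used it, together with the Wronskian, for the restricted Euler–Poisson system. Constantin [Co] and Sarria and Saxton [SS] integrated related nonlocal Riccati equations using an auxiliary time like the variable $s$ below.

## 2. The proof

Write $X\asymp Y$ if $C^{-1}Y\le X\le CY$ on $[0,T)$ for a constant $C>0$ depending only on $\alpha$.

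**Proof of Theorem 2.** Summing (1) shows that $\sum_j\lambda_j=0$ for all $t$. Hence $|\Lambda|\asymp\max_j|\lambda_j-\lambda_1|$. By uniqueness, $\overline\Lambda$ is a permutation of $\Lambda$, so $f$ is real.

Put $y_j=\exp\int_0^t\lambda_j$. These functions never vanish, and (1) says

$$
y_j''=fy_j,\qquad y_j(0)=1,\qquad y_j'(0)=\alpha_j .
$$

Let $p,q$ be the real solutions of $y''=fy$ on $[0,T)$ with $p(0)=q'(0)=1$ and $p'(0)=q(0)=0$. Linearity and $\sum_j\lambda_j=0$ give

$$
y_j=p+\alpha_jq,\qquad y_1y_2\cdots y_n=1. \tag{2}
$$

The Wronskian of two solutions of $y''=fy$ is constant, so

$$
\lambda_j-\lambda_1=\frac{y_j'y_1-y_jy_1'}{y_1y_j}=\frac{\alpha_j-\alpha_1}{y_1y_j}. \tag{3}
$$

*Case $k=0$.* Since $\alpha_j$ is not real, $(u,v)\mapsto|u+\alpha_jv|$ is a norm on $\mathbb R^2$. All such norms are equivalent, so $|y_1|\asymp\dots\asymp|y_n|$. The product is $1$, so $|y_j|\asymp1$ for every $j$. By (3), $\Lambda$ is bounded.

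*Case $k\ge1$.* Number the entries so that $\alpha_1=\dots=\alpha_k$ is the least real one. Then $y_1=\dots=y_k>0$ and $\lambda_1=\dots=\lambda_k$. Put $s=q/y_1$. We have $s(0)=0$ and, by the Wronskian again, $s'=y_1^{-2}$. In particular $s\ge0$.

For $j>k$, the number

$$
\frac{y_j}{(1+s)\,y_1}=\frac{1+s(\alpha_j-\alpha_1)}{1+s}
$$

lies on the closed segment from $1$ to $\alpha_j-\alpha_1$. This segment misses $0$, because $\alpha_j-\alpha_1$ is positive or nonreal. Thus $|y_j|\asymp(1+s)y_1$ for $j>k$, and (2) gives $y_1^n(1+s)^{n-k}\asymp1$. Substituting in $s'=y_1^{-2}$ and in (3), we obtain

$$
s'\asymp(1+s)^{1+\gamma},\qquad |\lambda_j-\lambda_1|\asymp(1+s)^{\gamma}\quad(j>k),\qquad\text{where }\gamma=1-\frac{2k}{n}. \tag{4}
$$

If $k\ge n/2$, then $\gamma\le0$, and the second estimate shows that $\Lambda$ is bounded. If $k<n/2$, then $\gamma>0$, and the first estimate gives

$$
T\le C\int_0^\infty\frac{ds}{(1+s)^{1+\gamma}}<\infty. \qquad\blacksquare
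$$

**Proof of Theorem 1.** For $n=4$, Theorem 2 says that the solution is bounded exactly when $k=0$ or $k\ge2$. The data with $k=0$ form family (i).

The condition $k\ge2$ says that the least real entry, call it $-a$, occurs at least twice. The other two entries then sum to $2a$. If they are nonreal, they are $a\pm ib$, which is family (ii). If they are real, they are $a\pm b$, and $-a$ is the least entry exactly when $|b|\le2a$. This is family (iii). $\blacksquare$

For $n=3$ some entry is always real, so the solution is bounded exactly when $k\ge2$. This means that $\alpha$ is a permutation of $(-r,-r,2r)$ with $r\ge0$, which is [LTW, Theorem 1.1].

## 3. Sharp rates

**Corollary 3.** *If $\alpha\neq0$, then*

$$
|\Lambda(t)|\asymp
\begin{cases}
(T-t)^{-1}, & 0<k<n/2,\\
1, & k=0\ \text{ or }\ k=n/2,\\
(1+t)^{-1}, & k>n/2 .
\end{cases}
$$

*Proof.* Since $\alpha\ne0$ has sum zero, its entries are not all equal. The middle case therefore follows from (3) when $k=0$, and from (4) when $k=n/2$.

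In the other cases put $w=(1+s)^{-\gamma}$. Then $w(0)=1$, and (4) gives $|\Lambda|\asymp1/w$ and $-w'/\gamma\asymp1$. If $\gamma<0$, integration from $0$ to $t$ gives $w\asymp1+t$. If $\gamma>0$, then $w$ decreases, and its limit at $T$ is $0$ because $\Lambda$ is unbounded. Integration from $t$ to $T$ gives $w\asymp T-t$. $\blacksquare$

## 4. The trace formulation

Let $n=4$ and $m_\ell=\sum_j\alpha_j^\ell$. Let $\mathcal S$ be the set of data that satisfy

$$
4m_4-2m_2^2-2m_2+3=0 \tag{5}
$$

and one of the following two conditions:

- (a) $|m_3|\le\frac32(1-m_2)$;
- (b) $m_3=\frac32(m_2-1)$ and $1<m_2\le3$.

**Corollary 4.** *The solution is global and bounded if and only if either $r\alpha\in\mathcal S$ for some $r>0$, or $\alpha$ is a permutation of $(ib,-ib,0,0)$ with $b\in\mathbb R$.*

Theorem 1.3 in the arXiv version of [LTW] omits the bound $m_2\le3$ and the exceptional data. Both are needed:

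- The datum $(\frac52,-\frac32,-\frac12,-\frac12)$ has $(m_2,m_3,m_4)=(9,12,\frac{177}4)$. It satisfies (5) and $m_3=\frac32(m_2-1)$, but it has $k=1$ and so blows up.
- The datum $(ib,-ib,0,0)$ has $k\ge2$ and so gives a bounded solution. The left side of (5) equals $4b^2+3$, so no positive multiple of this datum satisfies (5).

*Proof of Corollary 4.* By Newton's identities,

$$
\chi(x):=\prod_j(x-\alpha_j)=x^4-\frac{m_2}2x^2-\frac{m_3}3x+\frac{m_2^2}8-\frac{m_4}4 .
$$

So (5) reads $16\chi(0)+2m_2=3$. Comparing coefficients, this holds exactly when there are real $A,B$ with

$$
\chi(x)=\left(x^2-\tfrac14\right)^2+A\left(x-\tfrac12\right)^2+B\left(x+\tfrac12\right)^2. \tag{6}
$$

In that case $A+B=\frac12(1-m_2)$ and $A-B=\frac13m_3$. Hence (a) says $A,B\ge0$, and (b) says $A=0$ and $-1\le B<0$. Positive scaling does not change $k$, so we may rescale freely.

*Sufficiency.* Under (a), $\chi\ge0$ on $\mathbb R$. Thus $\chi$ has no simple real root, and $k\ne1$. Under (b), write $B=-b^2$ with $0<b\le1$. The roots of $\chi$ are $\frac12\pm b,-\frac12,-\frac12$, which is family (iii). The exceptional data were treated above.

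*Necessity.* In family (i), $\chi>0$ on $\mathbb R$, so the equation $16\chi(0)r^4+2m_2r^2=3$ has a root $r>0$. After scaling by $r$, (6) holds with $A=\chi(-\frac12)>0$ and $B=\chi(\frac12)>0$. This gives (a).

In families (ii) and (iii),

$$
\chi(x)=(x^2-a^2)^2+d\,(x+a)^2,
$$

with $d=b^2$ and $d=-b^2$ respectively. If $a=0$, the datum is exceptional. Otherwise scale so that $|a|=\frac12$. Then (6) holds, with $(A,B)=(0,d)$ if $a=\frac12$ and $(A,B)=(d,0)$ if $a=-\frac12$. If $d\ge0$, this gives (a). If $d<0$, we are in family (iii), so $a=\frac12$ and $d\ge-1$. This gives (b). $\blacksquare$
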